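\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{N}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Jj}{\mathcal{J}}
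\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Zz}{\mathcal{Z}}

\title[Multiple zeros and free Fourier interpolation]{Multiple zeros and free Fourier interpolation on sets from totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radchenko and Stoller constructed Fourier eigenfunctions on $\R^n$ that vanish on the component-wise square root of the inverse different of a totally real field $K$ of degree $n\geq2$. We show that the zeros can be given any finite multiplicity, and that the inverse different can be replaced by any finite union of translates of a lattice in $K$. On the square root of any lattice in $K$, however dense, the derivatives up to a fixed order of a Schwartz function and of its Fourier transform can be prescribed freely, subject to finitely many linear relations. Eigenfunctions with any finite amount of smoothness and decay can even vanish on a neighborhood of this set that has positive density.

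The finiteness restrictions are sharp: if a Schwartz function and its Fourier transform vanish to infinite order on the set of Radchenko and Stoller, then the function is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a discrete set $X\subset\R^n$ there are two basic questions about the map $f\mapsto(f|_X,\widehat f|_X)$ on the Schwartz space $\Ss=\Ss(\R^n)$. One is whether it is injective, in which case $X$ is called a Fourier uniqueness set. The other is whether the values can be prescribed freely. For even functions on the line and the nodes $\sqrt m$, Radchenko and Viazovska \cite{RV} answered both: the map is injective, and Poisson summation is the only constraint on the values. Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} included first derivatives, for radial functions in dimensions $8$ and $24$, on the thinner set of radii $\sqrt{2m}$.

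Usually the answers are governed by the density of the conditions imposed. This was made precise by Kulikov, Nazarov and Sodin \cite{KNS} on the line and by Adve \cite{Ad} in all dimensions. If the spacing of $X$ near $x$ is about $|x|^{-p}$, then by \cite{Ad} the map has infinite dimensional kernel and finite dimensional cokernel for $p<1$, and the reverse holds for $p>1$. In the critical case $p=1$, where a ball of radius $R$ contains about $R^{2n}$ points, Adve proves non-uniqueness when the spacing constant is large, and uniqueness for suitable sets when it is small.

Radchenko and Stoller \cite{RS} found non-uniqueness sets of the critical order of growth by a different, arithmetic method. Let $K$ be a totally real field of degree $n\geq 2$, with ring of integers $\Oo$ and inverse different $\Oo^\vee$. We regard $K$ as a subring of $\R^n$ through its real embeddings, and for $\Lambda\subset\R^n$ we put
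\[
\sqrt\Lambda:=\{x\in\R^n\,:\,x^2\in\Lambda\},\qquad x^2=(x_1^2,\dots,x_n^2).
\]
Let $\mathcal G\subset\Ss$ be the linear span of the Gaussians $e^{\pi i(z_1x_1^2+\dots+z_nx_n^2)}$ with $\imag z_j>0$. Then \cite[Thm.~1]{RS} states that for $\epsilon=\pm1$ the functions $f\in\mathcal G$ with $\widehat f=\epsilon f$ that vanish on $\sqrt{\Oo^\vee}$ form an infinite dimensional space.

We show that on sets of this kind no finite increase in the number of conditions leads to uniqueness, and that all but finitely many of the conditions remain independent. Uniqueness sets in only when one asks for both infinite multiplicity and the full Schwartz regularity.

\subsection{Statement of results}
A \emph{lattice in $K$} is the $\Z$-span of a $\Q$-basis of $K$; fractional ideals are examples. A function \emph{vanishes to order $k$} on a set if its partial derivatives of order less than $k$ vanish there. In all that follows, $K$ is totally real of degree $n\geq2$.

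\begin{theorem}\label{thm:zeros}
Let $\Lambda$ be a lattice in $K$, let $P\subset\R^n$ be finite and nonempty, and let $k\geq1$ and $\epsilon\in\{\pm1\}$. Then the space of $f\in\mathcal G$ that satisfy $\widehat f=\epsilon f$ and vanish to order $k$ on $\sqrt{\Lambda+P}$ is infinite dimensional.
\end{theorem}

The theorem of Radchenko and Stoller is the case $\Lambda=\Oo^\vee$, $P=\{0\}$, $k=1$. Our second result concerns the image of the restriction map. Let $\mathfrak s_k(\Lambda)$ be the Fr\'echet space of families $(c_{x,\nu})$, indexed by $x\in\sqrt\Lambda$ and multi-indices $|\nu|<k$, that decay faster than every power of $|x|$. Put $\res_kf:=(\partial^\nu f(x))_{x,\nu}$.

\begin{theorem}\label{thm:free}
For every lattice $\Lambda$ in $K$ and every $k\geq1$, the image of
\[
\Ss(\R^n)\longrightarrow\mathfrak s_k(\Lambda)\oplus\mathfrak s_k(\Lambda),\qquad f\longmapsto(\res_kf,\res_k\widehat f\,),
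\]
is a closed subspace of finite codimension.
\end{theorem}

This lets both the multiplicity and the density of the zeros tend to infinity.

\begin{corollary}\label{cor:universal}
Let $\Lambda,k,\epsilon$ be as above. Among the $f\in\Ss$ that satisfy $\widehat f=\epsilon f$ and vanish to order $k$ on $\sqrt\Lambda$, those with the following property are dense: for every lattice $\Lambda'$ in $K$ and every $k'$, the function $f$ vanishes to order $k'$ at all but finitely many points of $\sqrt{\Lambda'}$.
\end{corollary}

For $m>n$ let $\Ss_m$ be the Banach space of $f\in C^m(\R^n)$ such that $(1+|x|)^m\partial^\nu f$ is bounded for $|\nu|\leq m$. Thus $\Ss=\bigcap_m\Ss_m$. In each of these spaces the zeros can fill an open set of positive density.

\begin{theorem}\label{thm:open}
For every lattice $\Lambda$ in $K$ and every $m>n$ there is $\rho>0$ such that, for $\epsilon\in\{\pm1\}$, the space of $f\in\Ss_m$ with
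\[
\widehat f=\epsilon f\qquad\text{and}\qquad f(x)=0\ \text{ whenever }\ \dist(x^2,\Lambda)<\rho
\]
is infinite dimensional.
\end{theorem}

One might now expect Schwartz eigenfunctions with zeros of infinite order on $\sqrt{\Oo^\vee}$. There are none.

\begin{theorem}\label{thm:flat}
If $f\in\Ss(\R^n)$ and both $f$ and $\widehat f$ vanish to infinite order on $\sqrt{\Oo^\vee}$, then $f=0$.
\end{theorem}

So for $\Lambda\supset\Oo^\vee$ one can take neither $k=\infty$ in Theorem \ref{thm:zeros} (with $P=\{0\}$) nor $m=\infty$ in Theorem \ref{thm:open}. We do not know whether Theorem \ref{thm:flat} holds for all sparser lattices.

\subsection{The relations in Theorem \ref{thm:free}}
The finitely many relations are identities $\mu(f)=\mu'(\widehat f\,)$, where $\mu,\mu'$ are tempered distributions supported on $\sqrt\Lambda$. They do occur: Poisson summation over $\Oo$ is one, as soon as $\Lambda\supset(\Oo^\vee)^2$. For $k=1$, evaluating $\mu$ on Gaussians gives a function that transforms like a Hilbert modular form of half-integral weight; see \cite{AKM} for this correspondence. We do not compute the number of relations. For $K=\Q$ and $\Lambda=\Z$, Theorem \ref{thm:zeros} fails for $k=1$ and Theorem \ref{thm:free} fails for $k=2$, by \cite{RV}.

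\subsection{On the number of points on spheres}
The set $\sqrt{\Oo^\vee}$ lies on the spheres $\sqrt mS^{n-1}$, whose union is a uniqueness set \cite{St}, and it has $\sim c_Km^{n-1}$ points on the $m$-th sphere \cite[\S1.2]{RS}. The lattices $\Lambda_j=\{\alpha\in j^{-1}\Oo^\vee:\Tr\alpha\in\Z\}$ give $\sim c_K(jm)^{n-1}$ points on the same spheres. By Corollary \ref{cor:universal} there is a discrete non-uniqueness set on these spheres that contains $\sqrt{\Oo^\vee}$ and all but finitely many points of every $\sqrt{\Lambda_j}$. Its number of points on the $m$-th sphere, divided by $m^{n-1}$, tends to infinity. Our proof gives no rate.

\subsection{On the proofs}
The idea of producing zeros from an intersection of right ideals in the group algebra of the Hilbert modular group is due to \cite{RS}, where an element of the intersection is written down explicitly. We prove instead that a certain sum of right ideals has finite codimension (Proposition \ref{prop:codim}). This is a version with multiplicities of Vaserstein's theorem \cite{Va} that opposite unipotent congruence subgroups generate a subgroup of finite index in $\SL_2(\Oo)$. Theorem \ref{thm:zeros} then follows by counting dimensions. For Theorems \ref{thm:free} and \ref{thm:open} we turn the proposition into a rule for shortening words in the group. Here we use the Weil representation and argue by duality, as Gerbelli-Gauthier and Venkatesh \cite{GV} do for $n=1$. The proof of Theorem \ref{thm:flat} is independent of the rest. It uses series resembling Petersson's hyperbolic Poincar\'e series, with the weight tending to infinity at one real place.

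\subsection{Some notation}
We write $\Ff f(\xi)=\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, and $\H$ is the upper half plane. Operations on $\C^n$ are component-wise, except that $z^p=\prod_jz_j^{p_j}$ for a vector exponent $p$. We put $\Tr z=\sum_jz_j$ and $\Nr z=\prod_jz_j$. For $z\in\H^n$ and $\eta\in\{0,1\}^n$ we set
\[
y=\imag z,\qquad g(z)(x)=e^{\pi i\Tr(zx^2)},\qquad g_\eta(z)(x)=x^\eta g(z)(x).
\]
The group of totally positive units of $\Oo$ is denoted by $U$. It is free abelian of rank $n-1\geq1$.

\section{Ideals in the group algebra}\label{sec:algebra}

\subsection{The metaplectic Hilbert modular group}
For $b\in\R^n$ define unitary operators on $L^2(\R^n)$ by
\[
T^bf(x)=e^{\pi i\Tr(bx^2)}f(x),\qquad V^b=\Ff^{-1}T^{-b}\Ff,
\]
and let $\widetilde G$ be the group they generate. We recall the following facts about the Weil representation \cite[Ch.~4]{Fo}. The group $\widetilde G$ preserves $\Ss$. There is a surjective homomorphism $\widetilde G\to\SL_2(\R)^n$ with kernel $\{\pm1\}$ that sends $T^b$ to $\begin{psmallmatrix}1&b\\0&1\end{psmallmatrix}$ and $V^b$ to $\begin{psmallmatrix}1&0\\b&1\end{psmallmatrix}$. A scalar multiple $\widetilde S$ of $\Ff$ lies over $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$, and for $u\in U$ the dilation $D_uf(x)=f(ux)$ lies over $\diag(u,u^{-1})$. We have
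\begin{equation}\label{eq:conj}
D_uT^bD_u^{-1}=T^{u^2b},\qquad D_uV^bD_u^{-1}=V^{u^{-2}b}.
\end{equation}
If $\gamma$ lies over $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, then
\begin{equation}\label{eq:gauss}
\gamma g_\eta(z)=J(\gamma,z)^{-1}(cz+d)^{-\eta}g_\eta(\gamma z),\qquad\text{where } J(\gamma,z)^2=\Nr(cz+d).
\end{equation}

Let $\Gamma\leq\widetilde G$ be the preimage of $\SL_2(\Oo)$, and let $\Rr=\C[\Gamma]$ be its abstract group algebra. Fix an integer $q\geq1$ and put $L=2q\Oo$. If $q\Lambda\subset\Oo^\vee$, then $t\mapsto e^{\pi i\Tr(bt)}$ is $\Lambda$-periodic for every $b\in L$. Let $I_+\subset\C[T^L]$ and $I_-\subset\C[V^L]$ be the ideals generated by the elements $T^b-1$ and $V^b-1$ respectively, with $b\in L$. Their powers have finite codimension in these rings. The goal of this section is the following result.

\begin{proposition}\label{prop:codim}
For every $k\geq1$, the right ideal $\Jj_k:=I_+^k\Rr+I_-^k\Rr$ has finite codimension in $\Rr$.
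\end{proposition}

\subsection{Finite vectors}
A vector $v$ in a representation of $\Gamma$ is \emph{$H$-finite}, for a subgroup $H$, if $Hv$ spans a finite dimensional space. It is enough to check this for a subgroup of finite index in $H$. Let $B_\kappa\leq\Gamma$ be the stabilizer of $\kappa\in\mathbb P^1(K)$. The groups $T^LD_U$ and $V^LD_U$ have finite index in $B_\infty$ and $B_0$. Since $\Oo$ has infinitely many units, every element of $\SL_2(\Oo)$ is a product of at most nine elementary matrices \cite[Thm.~1.1]{MRS}. Hence
\begin{equation}\label{eq:bg}
\Gamma=(B_\infty B_0)^9 .
\end{equation}

The first lemma is a special case of a theorem of Bergman \cite{Be}. In this case there is a short proof.

\begin{lemma}\label{lem:bergman}
Let $F$ be a field and let $U'\leq U$ have finite index. A nonzero ideal of $F[T^\Oo]$ that is stable under $T^b\mapsto T^{u^2b}$ for all $u\in U'$ has finite codimension.
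\end{lemma}
\begin{proof}
For each $j$, Dirichlet's theorem gives $u\in U'$ with $u_j>1$ and $u_i<1$ for $i\neq j$. Applying a high power of $u$ to a nonzero element of the ideal, we get an element $Q_j\neq0$ of the ideal such that every nonzero difference $d$ of two of its exponents satisfies $|d_j|\geq1$ and $|d_i|\leq1/(2n)$ for $i\neq j$. Let $C$ bound $|d|^2$ for all these differences and all $j$.

Let $b\in\Oo$ with $|b_j|=\max_i|b_i|>C$. Multiplying $Q_j$ by a suitable monomial shows that, modulo the ideal, $T^b$ is a linear combination of monomials $T^{b-d}$ with $d$ as above and $b_jd_j>0$. For these we have $\langle b,d\rangle\geq|b_j|/2$, so $|b-d|^2\leq|b|^2-|b_j|+C<|b|^2$. As $\Oo$ is discrete, the quotient is spanned by the finitely many $T^b$ with $\max_i|b_i|\leq C$.
\end{proof}

\begin{lemma}\label{lem:borel}
In a representation of $\Gamma$ over any field $F$, a vector $v$ that is $B_\infty$-finite and $B_0$-finite is $\Gamma$-finite.
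\end{lemma}
\begin{proof}
We first claim that if $w$ is finite under $B_{\kappa_1}$ and $B_{\kappa_2}$ for distinct $\kappa_1,\kappa_2\in K$, then $w$ is $B_\infty$-finite. Choose $U'\leq U$ of finite index with $(1-u^2)\kappa_i\in\Oo$ for all $u\in U'$ and $i=1,2$. Then
\[
h_i(u):=T^{\kappa_i}D_uT^{-\kappa_i}=T^{(1-u^2)\kappa_i}D_u\in B_{\kappa_i},
\]
so the span $W_i$ of $h_i(U')w$ is finite dimensional. Let $N$ be the span of $T^\Oo D_{U'}w$. It contains $W_1$ and $W_2$, and it is generated by $W_1$ as a module over the Laurent polynomial ring $R=F[T^\Oo]$. Its $R$-torsion submodule $N_0$ is stable under $T^\Oo D_{U'}$. Since $N$ is finitely generated, there is an $R$-linear map $\iota:N\to R^m$ with kernel $N_0$. Only a finite set $\Sigma\subset\Oo$ of exponents occurs in the entries of the elements of $\iota(W_1+W_2)$.

Suppose that $w\notin N_0$. Then for all $u\in U'$,
\[
\iota(h_2(u)w)=T^{(1-u^2)(\kappa_2-\kappa_1)}\,\iota(h_1(u)w)\neq0,
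\]
so $(1-u^2)(\kappa_2-\kappa_1)\in\Sigma-\Sigma$. This is impossible because $U'$ is infinite. Hence $w\in N_0$ and $N=N_0$. The annihilator of $N$ in $R$ is thus nonzero, and it is stable under $U'$. By Lemma \ref{lem:bergman}, $N$ is finite dimensional, which proves the claim.

For $\gamma\in\Gamma$, the vector $\gamma v$ is finite under $B_{\gamma\infty}$ and $B_{\gamma0}$. It is therefore $B_\infty$-finite, either trivially or by the claim. So every vector in the span of $\Gamma v$ is $B_\infty$-finite and, by conjugation with $\widetilde S$, also $B_0$-finite. Now \eqref{eq:bg} shows that this span is finite dimensional.
\end{proof}

The next lemma is a weak form of rigidity, proved by a standard argument.

\begin{lemma}\label{lem:rigid}
In a finite dimensional representation of $\Gamma$ over a field $F\supset\C$, the eigenvalues of every $D_u$, $u\in U$, lie in $\C$.
\end{lemma}
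\begin{proof}
We may take $F$ algebraically closed. The finitely many characters of $T^\Oo$ that occur in the representation are permuted by $U$, so some $u_0\neq1$ fixes them all. They are then trivial on $(u_0^2-1)\Oo$. Hence there is an integer $m\geq1$ such that $T^b$ and its conjugate $V^{-b}$ act unipotently for $b\in m\Oo$. The additive map $b\mapsto\log T^b$ on $m\Oo$ has the form $\sum_jb_jX_j$ with unique endomorphisms $X_j$, and \eqref{eq:conj} gives $D_uX_jD_u^{-1}=u_j^2X_j$. The same applies to $V^b$, with $u_j^{-2}$ in place of $u_j^2$.

Let $\lambda$ be an eigenvalue of $D_u$, and let $E$ be the sum of the generalized eigenspaces with eigenvalues in $\lambda\C^\times$. By the above, $T^{m\Oo}$ and $V^{m\Oo}$ preserve $E$, and they act on it with determinant $1$. Some power $w=u^r$, $r\geq1$, is congruent to $1$ modulo $m^2$, so $w=1+bc$ with $b,c\in m\Oo$. Multiplying matrices shows that $D_w$ and $V^{-c/w}T^bV^cT^{-b/w}$ have the same image in $\SL_2(\Oo)$, hence the same square. Thus
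\[
1=\det(D_u^{2r}|E)\in\lambda^{2r\dim E}\,\C^\times,
\]
and so $\lambda\in\C$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{prop:codim}]
Applying $\gamma\mapsto\gamma^{-1}$, we have to show that the left module $M=\Rr/(\Rr I_+^k+\Rr I_-^k)$ is finite dimensional. It is generated by the class $v$ of $1$, and we may assume $v\neq0$. By \eqref{eq:conj}, right multiplication by the $D_u$ is well defined on $M$. This makes $M$ a module over the Noetherian commutative ring $\mathcal C=\C[U]$. The action commutes with $\Gamma$, and $v\cdot u=D_uv$. Let $\mathfrak n\subset\mathcal C$ be the annihilator of $v$, which is also the annihilator of $M$.

Let $\mathfrak p$ be a minimal prime over $\mathfrak n$ and let $F$ be the fraction field of $\mathcal C/\mathfrak p$. The localization $M_{\mathfrak p}$ is nonzero and is killed by a power of $\mathfrak p$, so $M'=M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}$ is nonzero. It is a representation of $\Gamma$ over $F$, generated by the image $v'$ of $v$. We have $I_\pm^kv'=0$ and $D_uv'=\chi(u)v'$, where $\chi(u)$ is the image of $u$ in $F$. Hence $v'$ is finite under $B_\infty$ and $B_0$, and $\dim_FM'<\infty$ by Lemma \ref{lem:borel}. By Lemma \ref{lem:rigid}, $\chi$ takes values in $\C$. Therefore $\mathcal C/\mathfrak p=\C$.

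Thus every minimal prime over $\mathfrak n$ is maximal, and $\mathcal C/\mathfrak n$ is finite dimensional. This says that $D_Uv$ spans a finite dimensional space. That space is killed by $I_\pm^k$, so $v$ is finite under $B_\infty$ and $B_0$. A second application of Lemma \ref{lem:borel} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:zeros}}

Choose $q$ with $q\Lambda\subset\Oo^\vee$ and let $L=2q\Oo$. We only need the following combinatorial consequence of Proposition \ref{prop:codim}.

\begin{lemma}\label{lem:graph}
For every $N\geq1$ there is a finite nonempty set $\Omega\subset\PSL_2(\Oo)$ with $S\Omega=\Omega$ such that each coset $T^L\gamma$ that meets $\Omega$ contains more than $N$ of its elements.
\end{lemma}
\begin{proof}
The space $I_+^N\Rr/I_+^{N+1}\Rr$ is a direct sum of copies of $I_+^N/I_+^{N+1}\neq0$, one for each coset of $T^L$, so it is infinite dimensional. By Proposition \ref{prop:codim} there is $a\in I_+^N\Rr\cap\Jj_{N+1}$ with $a\notin I_+^{N+1}\Rr$. Write $a=a_++a_-$ with $a_\pm\in I_\pm^{N+1}\Rr$. Then $a_-$ is a nonzero element of $I_+^N\Rr\cap I_-^N\Rr$.

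If $\sum_bc_bT^b\in I_+^N$, then $\sum_bc_bQ(b)=0$ for all polynomials $Q$ of degree less than $N$. Such polynomials take arbitrary values on any $N$ points, so a nonzero element of $I_+^N$ has more than $N$ terms. The same holds for $I_-^N$. Hence the support of $a_-$ meets each coset $T^L\gamma$ or $V^L\gamma$ either not at all or in more than $N$ points. The projection to $\PSL_2(\Oo)$ is injective on these cosets, so the image $\Omega_1$ of the support has the same property. Since $SV^L=T^LS$, we can take $\Omega=\Omega_1\cup S\Omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Take $\Omega$ as in the lemma with $N=2|P|k^n$, and let $z\in\H^n$ have trivial stabilizer in $\PSL_2(\Oo)$. Gaussians with distinct parameters are linearly independent \cite[Lemma 2.3]{RS}, so the span $W_z$ of the $g(\gamma z)$, $\gamma\in\Omega$, has dimension $|\Omega|$. The Fourier transform is an involution of $W_z$ that interchanges the distinct lines $\C g(\gamma z)$ and $\C g(S\gamma z)$. Each of its two eigenspaces therefore has dimension $|\Omega|/2$.

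Grouping terms by cosets of $T^L$, we write $f\in W_z$ as
\[
f(x)=\sum_\gamma\phi_\gamma(x^2)\,g(\gamma z)(x).
\]
Here $\gamma$ runs over fewer than $|\Omega|/N$ representatives, and each $\phi_\gamma$ is a $\Lambda$-periodic trigonometric polynomial that depends linearly on $f$. If every $\phi_\gamma$ vanishes to order $k$ on $P$, then $f$ vanishes to order $k$ on $\sqrt{\Lambda+P}$. This amounts to fewer than $|P|k^n|\Omega|/N=|\Omega|/2$ linear conditions, so it has a nonzero solution with $\widehat f=\epsilon f$. There are uncountably many orbits with trivial stabilizer, and solutions coming from distinct orbits are linearly independent.
\end{proof}

\begin{remark}
No automorphic factor enters the last argument. It applies unchanged on $\R^{d_1}\times\dots\times\R^{d_n}$, with $x^2$ replaced by $(\delta_1|x_1|^2,\dots,\delta_n|x_n|^2)$ for any signs $\delta_j$, and with $\delta_jz_j\in\H$. So Theorem \ref{thm:zeros} extends to the sets on ellipsoids in \cite[Thm.~2]{RS} and to the multi-radial setting of \cite[\S1.5]{RS}.
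\end{remark}

\section{Proof of Theorem \ref{thm:free}}

\subsection{Word length and tempered distributions}
Fix a finite symmetric generating set of $\Gamma$, and let $\ell(\gamma)$ be the word length. Let $\|\gamma\|$ be the largest absolute value of an entry of the image of $\gamma$ in $\SL_2(\R)^n$. Lubotzky, Mozes and Raghunathan \cite[Thm.~A]{LMR} proved that the word metric on an irreducible lattice in a semisimple group of rank at least two is equivalent to the metric induced from the group. For $\SL_2(\Oo)\subset\SL_2(\R)^n$ this gives
\begin{equation}\label{eq:lmr}
C^{-1}\log(2+\|\gamma\|)\leq1+\ell(\gamma)\leq C\log(2+\|\gamma\|),\qquad\gamma\in\Gamma.
\end{equation}

The algebra $\Rr$ acts on tempered distributions on the right, by $(\mu a)(f)=\mu(af)$. For a compact set $\mathcal K\subset\H^n$ and $s\geq0$ we define
\[
[\mu]:=\max_{\eta\in\{0,1\}^n}\max_{z\in\mathcal K}|\mu(g_\eta(z))|,\qquad
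\|\mu\|_s:=\sup_{\gamma\in\Gamma}e^{-s\ell(\gamma)}[\mu\gamma]\in[0,\infty].
\]
Recall that the bounded subsets of $\Ss'$ are the equicontinuous ones.

\begin{lemma}\label{lem:norms}
The set $\mathcal K$ can be chosen so that $\{\mu\in\Ss':\|\mu\|_s\leq1\}$ is bounded in $\Ss'$ for every $s\geq0$. Conversely, on each bounded subset of $\Ss'$ some $\|\cdot\|_s$ is bounded.
\end{lemma}

We postpone the proof to Appendix \ref{app} and fix such a set $\mathcal K$. By the lemma, $\|\mu_i\|_s\to0$ implies $\mu_i\to0$ in $\Ss'$. Moreover, a sequence that is bounded for $\|\cdot\|_s$ has a subsequence that converges to some $\mu\in\Ss'$ uniformly on compact subsets of $\Ss$. Along this subsequence,
\begin{equation}\label{eq:compact}
[(\mu_i-\mu)\delta]\longrightarrow0\qquad\text{for every }\delta\in\Gamma.
\end{equation}

\subsection{From the group algebra to the Schwartz space}

\begin{proposition}\label{prop:transfer}
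If $\Jj\subset\Rr$ is a right ideal of finite codimension, then $\Jj\Ss$ has finite codimension in $\Ss$.
\end{proposition}
\begin{proof}
Choose $r\geq1$ such that the elements of length less than $r$ span $\Rr/\Jj$, and let $\Sigma$ be the finite set of elements of length $r$. For $\gamma\in\Sigma$ write $\gamma=a_\gamma+b_\gamma$, where $a_\gamma\in\Jj$ and $b_\gamma$ is a linear combination of elements of length less than $r$. Choose $s_0\geq0$ so that, for each $\gamma$, the absolute values of the coefficients of $b_\gamma$ add up to at most $e^{s_0}/2$. We claim that for $s\geq s_0$ and $\mu\in\Ss'$,
\begin{equation}\label{eq:apriori}
\|\mu\|_s\leq2\max_{\gamma\in\Sigma}\|\mu a_\gamma\|_s+\max_{\ell(\delta)<r}[\mu\delta].
\end{equation}
Denote the right side by $X$. We show $[\mu\delta]\leq Xe^{s\ell(\delta)}$ by induction on $\ell(\delta)$. This is clear if $\ell(\delta)<r$. Otherwise $\delta=\gamma\delta'$ with $\gamma\in\Sigma$ and $\ell(\delta')=\ell(\delta)-r$, and
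\[
[\mu\delta]\leq[\mu a_\gamma\delta']+[\mu b_\gamma\delta']\leq\tfrac12Xe^{s\ell(\delta')}+\tfrac12e^{s}\cdot Xe^{s(\ell(\delta)-1)}\leq Xe^{s\ell(\delta)}.
\]

Let $\mathcal N$ be the space of $\mu\in\Ss'$ with $\mu a_\gamma=0$ for all $\gamma\in\Sigma$. By \eqref{eq:apriori} and \eqref{eq:compact}, $\|\cdot\|_{s_0}$ is a finite norm on $\mathcal N$ with compact unit ball. So $\mathcal N$ is finite dimensional. Choose $f_1,\dots,f_m\in\Ss$ such that no nonzero element of $\mathcal N$ vanishes on all of them. Then for each $s\geq s_0$ there is $C_s$ with
\begin{equation}\label{eq:apriori2}
\|\mu\|_s\leq C_s\Big(\max_{\gamma\in\Sigma}\|\mu a_\gamma\|_s+\max_j|\mu(f_j)|\Big)\qquad\text{for all }\mu\in\Ss'.
\end{equation}
Indeed, if the right side is finite, then so is the left side, by \eqref{eq:apriori}. If no $C_s$ existed, we would therefore find $\mu_i$ with $\|\mu_i\|_s=1$ for which the bracket tends to $0$. A limit of a subsequence lies in $\mathcal N$ and vanishes on the $f_j$, so it is zero. Then \eqref{eq:compact} and \eqref{eq:apriori} give $\|\mu_i\|_s\to0$ along the subsequence, a contradiction.

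Now consider the map
\[
\Ss^\Sigma\oplus\C^m\longrightarrow\Ss,\qquad((h_\gamma),(t_j))\longmapsto\sum_\gamma a_\gamma h_\gamma+\sum_jt_jf_j .
\]
Its transpose is $\mu\mapsto((\mu a_\gamma),(\mu(f_j)))$. By \eqref{eq:apriori2} and Lemma \ref{lem:norms}, preimages of bounded sets under the transpose are bounded. For a continuous linear map between Fr\'echet spaces this property is equivalent to surjectivity \cite[26.1]{MV}. Hence $\Ss=\Jj\Ss+\sum_j\C f_j$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:free}]
We first check that $\res_k:\Ss\to\mathfrak s_k(\Lambda)$ is onto. Distinct points $x,x'\in\sqrt\Lambda$ satisfy $|x-x'|\geq c(1+|x|)^{-n}$ for some $c>0$. If $x^2\neq x'^2$, this holds because $\Lambda$ is a lattice. If $x^2=x'^2$, it holds because $|x-x'|\geq2\min_j|x_j|$ and $|\Nr\alpha|$ is bounded below on $\Lambda\smallsetminus\{0\}$. So we can cut off the prescribed Taylor polynomials on disjoint balls whose radii decrease polynomially, and their sum is a Schwartz function.

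Let $Z=\ker\res_k$. The map in the theorem is then identified with $\Ss\to\Ss/Z\oplus\Ss/\Ff^{-1}Z$, whose cokernel is $\Ss/(Z+\Ff^{-1}Z)$. Choose $q$ with $q\Lambda\subset\Oo^\vee$. A product of $k$ factors $e^{\pi i\Tr(bx^2)}-1$ with $b\in L$ vanishes to order $k$ on $\sqrt\Lambda$. Hence $I_+^k\Ss\subset Z$ and $I_-^k\Ss\subset\Ff^{-1}Z$, so $Z+\Ff^{-1}Z$ contains $\Jj_k\Ss$. By Propositions \ref{prop:codim} and \ref{prop:transfer} the cokernel is finite dimensional. The image is then closed, by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Put $\Lambda^{(i)}=\frac1{i!}\Lambda$ and $k_i=k+i-1$, and let $X_i$ be the index set of $\mathfrak s_{k_i}(\Lambda^{(i)})$. Every lattice in $K$ lies in some $\Lambda^{(i)}$. Start with an eigenfunction $f_1$ that vanishes to order $k$ on $\sqrt\Lambda$. We construct $f_i\in\Ss$ with $\widehat{f_i}=\epsilon f_i$ such that the sets
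\[
Y_i=\{(x,\nu)\in X_i\,:\,\partial^\nu f_i(x)=0\}
\]
increase with $i$, each $X_i\smallsetminus Y_i$ is finite, and $f_{i+1}$ is as close to $f_i$ as we wish. The limit of the $f_i$ then has the required properties and is arbitrarily close to $f_1$.

Given $f_i$, let $N$ be the image in Theorem \ref{thm:free} for $\Lambda^{(i+1)}$ and $k_{i+1}$, and let $E$ be the space of pairs of families that both vanish on $Y_i$. The finitely supported pairs are dense in $E$. As $E\cap N$ is closed and of finite codimension in $E$, those that lie in $E\cap N$ are dense in $E\cap N$. This space contains the image of $f_i$. By the open mapping theorem there are $h\in\Ss$, arbitrarily close to $f_i$, whose image is a finitely supported element of $E$. Since $f_i$ is even, $Y_i$ is symmetric under $x\mapsto-x$. So we can take $f_{i+1}=\frac14\sum_{r=0}^3\epsilon^r\Ff^rh$.
\end{proof}

\section{Proof of Theorem \ref{thm:open}}

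Choose $q$ such that $\Lambda\subset2\Lambda'$, where $\Lambda':=q^{-1}\Oo^\vee$, and let $L=2q\Oo$.

\subsection{Weighted group algebras}
For $s\geq0$ let $\Bb_s$ be the Banach algebra of sums $a=\sum_\gamma c_\gamma\gamma$ with $\|a\|=\sum_\gamma|c_\gamma|e^{s\ell(\gamma)}<\infty$. To a smooth $\Lambda'$-periodic function $\phi(t)=\sum_{b\in L}c_be^{\pi i\Tr(bt)}$ we attach
\[
\phi_+=\sum_bc_bT^b,\qquad\phi_-=\sum_bc_bV^{-b}.
\]
By \eqref{eq:lmr}, the lengths of $T^b$ and $V^b$ are $O(\log(2+|b|))$, so $\phi_\pm\in\Bb_s$ for every $s$. This is what allows us to use cut-off functions. Let $\Jj(\rho)\subset\Bb_s$ be the right ideal generated algebraically by all $\phi_\pm$ such that $\phi$ vanishes on the $\rho$-neighborhood of $\Lambda'$.

\begin{proposition}\label{prop:banach}
There are arbitrarily large $s$ such that $\Jj(\rho)$ has finite codimension in $\Bb_s$ for some $\rho>0$.
\end{proposition}
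\begin{proof}
Let $\Jj=\bigcup_{\rho>0}\Jj(\rho)$. The dual of $\Bb_s$ consists of the functions $v:\Gamma\to\C$ with $v(\gamma)=O(e^{s\ell(\gamma)})$. Let $W_s$ be the annihilator of $\Jj$ in it. It is defined by the equations $v(\phi_\pm\gamma)=0$, for $\gamma\in\Gamma$ and $\phi$ vanishing near $\Lambda'$, so it increases with $s$.

Let $v\in W_s$ and $\gamma\in\Gamma$. The function $b\mapsto v(T^b\gamma)$ on $L$ is $O((2+|b|)^{Cs})$, so $\phi\mapsto v(\phi_+\gamma)$ is a distribution on $\R^n/\Lambda'$. This distribution is supported at the origin. Hence $v(T^b\gamma)$ is a polynomial in $b$, of degree at most $Cs$. The same holds for $v(V^b\gamma)$. Thus $v$ annihilates $\Jj_k$ for $k>Cs$, and $W_s$ is finite dimensional by Proposition \ref{prop:codim}.

Since $\dim W_s$ is integer valued and non-decreasing, there are arbitrarily large $s'<s$ with $W_{s'}=W_s$. Fix such a pair. By the Hahn--Banach theorem and the equivalence of norms on $W_s$, the distance in $\Bb_s$ from $\gamma$ to $\Jj$ is
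\[
\sup\{|v(\gamma)|\,:\,v\in W_s,\ \|v\|\leq1\}=O(e^{s'\ell(\gamma)}).
\]
So for some $r\geq1$, each $\gamma$ of length $r$ can be written as $a_\gamma+b_\gamma$ with $a_\gamma\in\Jj$ and $\|b_\gamma\|\leq\frac12e^{sr}$. The finitely many $a_\gamma$ lie in a single $\Jj(\rho)$.

If $\ell(\delta)\geq r$, write $\delta=\gamma\delta'$ with $\ell(\gamma)=r$ and $\ell(\delta')=\ell(\delta)-r$. Then $\delta=a_\gamma\delta'+b_\gamma\delta'$ and $\|b_\gamma\delta'\|\leq\frac12e^{s\ell(\delta)}$. By summation, each $x\in\Bb_s$ has the form
\[
x=\sum_\gamma a_\gamma x_\gamma+x_0+x',\qquad\|x_\gamma\|,\|x_0\|\leq\|x\|,\quad\|x'\|\leq\tfrac12\|x\|,
\]
where $x_0$ is a combination of elements of length less than $r$. We repeat this with $x'$ and sum the resulting geometric series. It follows that $\Bb_s$ is spanned by $\sum_\gamma a_\gamma\Bb_s\subset\Jj(\rho)$ and the elements of length less than $r$.
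\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:open}]
The algebra $\Bb_s$ acts on $L^2(\R^n)$. The element $\phi_+$ acts as multiplication by $\phi(x^2)$, and $\phi_-$ acts as $\Ff^{-1}\phi_+\Ff$. Let $f_0(x)=e^{-\pi|x|^2}$. By \eqref{eq:gauss} and \eqref{eq:lmr}, the norm of $\gamma f_0$ in $\Ss_m$ is $O(e^{s\ell(\gamma)})$ if $s$ is large. Take such an $s$, together with $\rho$, from Proposition \ref{prop:banach}. Then $X=\Bb_sf_0$ is an $\Ff$-stable space of even functions in $\Ss_m$. Let $Z\subset X$ consist of the functions that vanish wherever $\dist(x^2,\Lambda')<\rho$. Since $\Jj(\rho)f_0\subset Z+\Ff Z$, the space $Z+\Ff Z$ has finite codimension in $X$. This remains true if $\rho$ is decreased.

After decreasing $\rho$, choose a smooth $2\Lambda'$-periodic function $\psi$ that vanishes on the $\rho$-neighborhood of $2\Lambda'$ and equals $1$ on $\Lambda'\smallsetminus2\Lambda'$. Its frequencies $b$ lie in $q\Oo$, so multiplication by $\psi(x^2)$ is given by an element of $\Bb_s$. Let $Y\subset X$ be the span of the functions $\psi(x^2)f_0(ux)$, $u\in U$. If a finite combination of these functions, with coefficients $c_u$, lies in $Z$, then
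\[
\sum_uc_ue^{-\pi\Tr(u^2\alpha)}=0\qquad\text{for all totally positive }\alpha\in\Lambda'\smallsetminus2\Lambda'.
\]
Choose such an $\alpha$ for which the numbers $\Tr(u^2\alpha)$ in the sum are distinct, and replace it by its odd multiples. This shows that all $c_u$ vanish. Thus $Y$ is infinite dimensional and $Y\cap Z=0$.

The space $Y\cap(Z+\Ff Z)$ is therefore infinite dimensional. For $h$ in this space write $h=h_1+\widehat{h_2}$ with $h_1,h_2\in Z$, and put
\[
f:=\widehat{h_2}+\epsilon h_2=h-h_1+\epsilon h_2 .
\]
The first expression shows that $\widehat f=\epsilon f$. The second shows that $f(x)=0$ if $\dist(x^2,\Lambda)<\rho$. Since $f\equiv h$ modulo $Z$, linearly independent $h$ give linearly independent $f$.
\end{proof}

\section{Proof of Theorem \ref{thm:flat}}

The hypothesis of Theorem \ref{thm:flat} is preserved by sign changes of the variables, by multiplication by $x_j$, and by $\partial_j$. We split $f$ into components of fixed parity $\eta$ and multiply each by $x^\eta$. It then suffices to show that $\Zz=0$, where $\Zz$ is the space of Schwartz functions that satisfy the hypothesis and are even in each variable.

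\subsection{Preliminaries}
Let $\Gamma_0\leq\Gamma$ be generated by the $T^b$ and $V^b$ with $b\in2\Oo$. The next lemma is another way of stating that the theta multiplier of \cite[\S2.2]{RS} exists.

\begin{lemma}\label{lem:split}
The map $\Gamma_0\to\PSL_2(\Oo)$ is injective.
\end{lemma}
\begin{proof}
The matrices of $\Gamma_0$ have off-diagonal entries in $2\Oo$ and diagonal entries in $1+4\Oo$, so none of them is minus the identity. It remains to show that the operator $-1$ is not in $\Gamma_0$.

By Hecke's theorem \cite[Satz 176]{He}, $\Oo^\vee=c\,\mathfrak a^2$ for some $c\in K^\times$ and some fractional ideal $\mathfrak a$. Let $\delta\in\{\pm1\}^n$ be the vector of signs of $c$. The lattice $M=(\delta c)^{1/2}\mathfrak a$ has dual $\delta M$, and $\Tr(\delta bx^2)\in2\Z$ for $b\in2\Oo$ and $x\in M\cup\delta M$. By Poisson summation, the distribution $f\mapsto\sum_{x\in M}f(x)$ is fixed by all $T^{\delta b}$ and $V^{\delta b}$ with $b\in2\Oo$. So no word in these operators equals $-1$.

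A word in the $T^b$ and $V^b$ is a tensor product of $n$ words in the corresponding operators in one variable. If it lies over the identity, then each factor is $\pm1$. Changing the sign of every $b_j$ in the $j$-th factor conjugates that factor by complex conjugation, and so does not change it. Hence the word has the same value as the corresponding word in the $T^{\delta b}$ and $V^{\delta b}$, namely $1$.
\end{proof}

Let $H\leq\Gamma_0$ be the subgroup of elements that lie over diagonal matrices. If $h\in H$ lies over $\diag(u,u^{-1})$, put $\lambda(h)=\log u^2\in\R^n$. By the lemma, $\lambda$ is injective. Its image is a discrete subgroup of the hyperplane $\Tr=0$.

Write $\langle f,f'\rangle=\int ff'$ for the bilinear pairing, and put $F_f(w)=\langle f,g(w)\rangle$ for $w\in\H^n$. Parseval's formula in the variables with $|w_j|\geq1$ gives
\begin{equation}\label{eq:decay}
|F_f(w)|\leq C_f\prod_j(1+|w_j|)^{-1/2}.
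\end{equation}
The commuting operators $\theta_jf=-\frac12\partial_j(x_jf)$ preserve $\Zz$. This is the only place where we use that the zeros have infinite order. Integration by parts shows that
\begin{equation}\label{eq:theta}
F_{\theta_jf}=w_j\frac{\partial F_f}{\partial w_j},\qquad\Ff\theta_j=(-\theta_j-\tfrac12)\Ff .
\end{equation}
For an integer $p\geq1$ define polynomials
\[
R_p^+(t)=t(t-1)\cdots(t-p+1),\qquad R_p^-(t)=R_p^+(-t-\tfrac12).
\]
They have no common root. For $p\in\Z_{\geq1}^n$ put $R_p^\pm(\theta)=\prod_jR_{p_j}^\pm(\theta_j)$.

\subsection{Poincar\'e series}
Fix $z\in\H^n$. For $\gamma\in\Gamma$ lying over $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, for $f\in\Zz$ and for $p\in\Z_{\geq1}^n$, define
\[
\beta(\gamma)=(az+b)(cz+d)\in\C^n,\qquad c_p(f,\gamma)=\beta(\gamma)^{-p}\langle f,\gamma g(z)\rangle .
\]
Note that $\beta(h\gamma)=\beta(\gamma)$ for $h\in H$. If $w=\gamma z$ and $w_j=r_je^{i\varphi_j}$, then $\beta(\gamma)=w(cz+d)^2$, and so
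\begin{equation}\label{eq:beta}
|\beta_j(\gamma)|=y_j/\sin\varphi_j\geq y_j .
\end{equation}
We also use the two maps $\H^n\to\R^n$ given by
\[
\tau_+(w)=\log\imag w=\log r+\log\sin\varphi,\qquad\tau_-(w)=-\log\imag(-1/w)=\log r-\log\sin\varphi .
\]
The first is invariant under the $T^b$ and the second under the $V^b$. Both satisfy $\tau_\pm(hw)=\tau_\pm(w)+\lambda(h)$ for $h\in H$. For a polynomial $Q$ on $\R^n$ put
\[
\mathcal P_p^\pm(f,Q)=\sum_{\gamma\in\Gamma_0}Q(\tau_\pm(\gamma z))\,c_p(f,\gamma).
\]

\begin{lemma}\label{lem:poincare}
These series converge absolutely. For either sign, $\mathcal P_p^\pm(f,Q)=0$ if $f\in R_p^\pm(\theta)\Zz$.
\end{lemma}
\begin{proof}
We have $|J(\gamma,z)|^{-1}=\Nr(\imag w/y)^{1/4}$. By \eqref{eq:gauss}, \eqref{eq:decay} and \eqref{eq:beta}, the term indexed by $\gamma$ is $O(M(\gamma z))$, where
\[
M(w)=\prod_j\frac{r_j^{1/4}}{(1+r_j)^{1/2}}\,(\sin\varphi_j)^{5/4}\big(1+|\log r_j|+|\log\sin\varphi_j|\big)^{\deg Q}.
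\]
This function is integrable for the invariant measure $\prod_jdr_j\,d\varphi_j/(r_j\sin^2\varphi_j)$, and it changes by a bounded factor on hyperbolic balls of radius $1$. Since $\Gamma_0$ acts properly discontinuously, $\sum_\gamma M(\gamma z)$ is finite.

Let $f=R_p^+(\theta)f_1$ with $f_1\in\Zz$. By \eqref{eq:theta}, $F_f(w)=w^p\partial^pF_{f_1}(w)$. Therefore, for $\gamma\in\Gamma$, $w=\gamma z$ and $\xi\in\Oo$,
\[
c_p(f,T^{2\xi}\gamma)=J(\gamma,z)^{-1}(cz+d)^{-2p}\,(\partial^pF_{f_1})(w+2\xi).
\]
Define $\Phi(t)=f_1(\sqrt t)\,t^p\Nr(t)^{-1/2}e^{\pi i\Tr(wt)}$ for $t\in(0,\infty)^n$, and $\Phi(t)=0$ elsewhere. This function is continuous, decays rapidly, and vanishes on $\Oo^\vee$. Moreover $(\partial^pF_{f_1})(w+2\xi)=(\pi i)^{|p|}\widehat\Phi(-\xi)$, which is $O(\prod_j(1+|\xi_j|)^{-3/2})$ by \eqref{eq:decay} applied to $f$. Poisson summation applies and gives
\begin{equation}\label{eq:cosetsum}
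\sum_{\xi\in\Oo}c_p(f,T^{2\xi}\gamma)=0\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Summing over the cosets of $T^{2\Oo}$, we get $\mathcal P_p^+(f,Q)=0$.

If $f\in R_p^-(\theta)\Zz$, then $\widehat f\in R_p^+(\theta)\Zz$ by \eqref{eq:theta}. Since $f$ is even, $\langle f,f'\rangle=\langle\widehat f,\widehat{f'}\rangle$. Also $\beta(\widetilde S\gamma)=-\beta(\gamma)$ and $\widetilde SV^{-2\xi}=T^{2\xi}\widetilde S$. So $c_p(f,V^{-2\xi}\gamma)$ equals $c_p(\widehat f,T^{2\xi}\widetilde S\gamma)$ up to a constant factor. By \eqref{eq:cosetsum} its sum over $\xi$ vanishes, and $\mathcal P_p^-(f,Q)=0$.
\end{proof}

Put $\Zz_0=\prod_{j\geq2}\theta_j(\theta_j+\frac12)\,\Zz$. This subspace of $\Zz$ is stable under $\theta_1$.

\begin{proposition}\label{prop:moments}
For all $f\in\Zz_0$, all $z\in\H^n$ and all polynomials $Q$ on $\R^n$,
\begin{equation}\label{eq:moments}
\sum_{h\in H}Q(\lambda(h))\,\langle f,hg(z)\rangle=0 .
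\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:decay}, and because $\Tr\lambda(h)=0$, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:expdecay}
|\langle f,hg(z)\rangle|=|F_f(e^{\lambda(h)}z)|=O(e^{-\varepsilon|\lambda(h)|}),
\end{equation}
locally uniformly in $z$. So the sum in \eqref{eq:moments} converges and is holomorphic in $z$. We argue by induction on $\deg Q$, starting from $Q=0$. Assume the statement for all polynomials of smaller degree than $Q$.

We first note that $\mathcal P_p^+(f,Q)=\mathcal P_p^-(f,Q)$ for all $f\in\Zz_0$ and all $p$. Indeed, on a coset $H\gamma$ the function $\beta$ is constant, the difference $Q(\tau_+(h\gamma z))-Q(\tau_-(h\gamma z))$ is a polynomial in $\lambda(h)$ of smaller degree, and $\gamma g(z)$ is a multiple of $g(\gamma z)$. So each coset contributes zero to the difference of the two series.

Now let $f\in\Zz_0$ and $p=(N+1,1,\dots,1)$ with $N\geq0$. As $R_{N+1}^+$ and $R_{N+1}^-$ are coprime, we can write $f=f_++f_-$ with
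\[
f_\pm\in R_{N+1}^\pm(\theta_1)\Zz_0\subset\Zz_0\cap R_p^\pm(\theta)\Zz .
\]
By the previous paragraph and Lemma \ref{lem:poincare},
\[
\mathcal P_p^+(f,Q)=\mathcal P_p^+(f_+,Q)+\mathcal P_p^-(f_-,Q)=0 .
\]
With $\mathbf 1=(1,\dots,1)$, this says that
\begin{equation}\label{eq:powers}
\sum_{\gamma\in\Gamma_0}Q(\tau_+(\gamma z))\,c_{\mathbf 1}(f,\gamma)\Big(\frac{z_1}{\beta_1(\gamma)}\Big)^N=0\qquad\text{for all }N\geq0 .
\end{equation}

Take $z_1=iy_1$ with $y_1$ transcendental. Then $|z_1/\beta_1(\gamma)|\leq1$ by \eqref{eq:beta}. The equation $\beta_1(\gamma)=z_1$ reads $a_1c_1z_1^2+2b_1c_1z_1+b_1d_1=0$, so it holds exactly when $b=c=0$, that is, when $\gamma\in H$. We average \eqref{eq:powers} over $0\leq N<N_0$ and let $N_0\to\infty$. By dominated convergence only the terms with $\gamma\in H$ remain, and we obtain
\[
\sum_{h\in H}Q(\log y+\lambda(h))\,\langle f,hg(z)\rangle=0 .
\]
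The inductive hypothesis lets us replace $Q(\log y+\lambda(h))$ by $Q(\lambda(h))$. This proves \eqref{eq:moments} for our choices of $z_1$, and the identity theorem extends it to all $z$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $f\in\Zz_0$ and $z\in\H^n$. By \eqref{eq:expdecay}, the Fourier series
\[
t\longmapsto\sum_{h\in H}\langle f,hg(z)\rangle\,e^{i\Tr(t\lambda(h))}
\]
is real analytic on $\R^n$. By Proposition \ref{prop:moments}, all its derivatives vanish at $t=0$. So it vanishes identically. As $\lambda$ is injective, all its coefficients vanish, and $h=1$ gives $F_f(z)=0$. Since $F_f$ is the Laplace transform of $f(\sqrt t)\Nr(t)^{-1/2}$, we get $f=0$. Thus $\Zz_0=0$. The operators $\theta_j=-\frac12\partial_jx_j$ and $\theta_j+\frac12=-\frac12x_j\partial_j$ are injective on $\Ss$, so $\Zz=0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:norms}}\label{app}

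For $z\in\H^n$ and $(c,d)\in\Oo^2\smallsetminus\{0\}$ put
\[
\Delta(z)=\prod_j\frac{|z_j+i|^2}{y_j},\qquad m_{c,d}(z)=\prod_j\frac{|c_jz_j+d_j|^2}{y_j},\qquad m(z)=\min_{(c,d)}m_{c,d}(z).
\]
By reduction theory for the Hilbert modular group \cite[Ch.~I]{vdG}, the minimum is attained, and there is a compact set $\mathcal K$ with $\{z:m(z)\geq1\}\subset\Gamma\mathcal K$. We use this set. We have $m_{c,d}(z)\geq\Nr y$ if $c\neq0$, and $m_{c,d}(z)\geq1/\Nr y$ if $c=0$. Hence $m(z)\geq1/\Delta(z)$. For $z_0\in\mathcal K$, each of $\Delta(\gamma z_0)$ and $2+\|\gamma\|$ is bounded by a power of the other.

Every Schwartz seminorm of $g_\eta(z)$ is bounded by a constant times a power of $\Delta(z)$. With \eqref{eq:gauss} and \eqref{eq:lmr}, this proves the second assertion of the lemma.

For the first assertion, let $\|\mu\|_s\leq1$ and put $\Phi(z)=\mu(g_\eta(z))$. This function is holomorphic. It is bounded by a constant times a power of $\Delta$, where both may depend on $\mu$, and we need a bound that does not. By \eqref{eq:gauss} and \eqref{eq:lmr} there are a constant $C$ and an integer $A\geq1$, independent of $\mu$, such that
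\begin{equation}\label{eq:thick}
|\Phi(z)|\leq C\Delta(z)^A\qquad\text{if }m(z)\geq1 .
\end{equation}

Now suppose that $m(z)=m_{c,d}(z)<1$. Keep $z'=(z_2,\dots,z_n)$ fixed and put $t=\prod_{j\geq2}|c_jz_j+d_j|^2/y_j$. The set
\[
\mathcal D=\{\zeta\in\H\,:\,m_{c,d}(\zeta,z')<1\}=\{\zeta\in\H\,:\,t|c_1\zeta+d_1|^2<\imag\zeta\}
\]
is a horodisc containing $z_1$. We claim that $m(\zeta,z')\geq1$ for $\zeta\in\H\cap\partial\mathcal D$. At such a point $m_{c,d}=1$. If $(c',d')=\alpha(c,d)$ with $\alpha\in K$, then $m_{c',d'}=\Nr(\alpha)^2m_{c,d}$, and $\Nr(\alpha)^2\geq1$ because $(c,d)$ gives the minimum at $z$. If $(c',d')$ is not proportional to $(c,d)$, then the identity
\[
\imag\big((c_jw+d_j)(c_j'\bar w+d_j')\big)=(c_jd_j'-c_j'd_j)\imag w
\]
gives $m_{c,d}\,m_{c',d'}\geq\Nr(cd'-c'd)^2\geq1$. This proves the claim.

Consider the holomorphic function
\[
\Psi(\zeta)=\Phi(\zeta,z')\Big(\frac{t(c_1\zeta+d_1)^2}{(\zeta+i)^2}\prod_{j\geq2}\frac{y_j}{|z_j+i|^2}\Big)^A .
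\]
Its absolute value is $|\Phi|\,(m_{c,d}/\Delta)^A$, evaluated at $(\zeta,z')$. By \eqref{eq:thick} and the claim, $|\Psi|\leq C$ on $\H\cap\partial\mathcal D$. A real M\"obius transformation carries $\mathcal D$ to the half plane $\imag w>1$, on which $\Psi$ grows at most polynomially. By the Phragm\'en--Lindel\"of principle, $|\Psi(z_1)|\leq C$. Since $m(z)\geq1/\Delta(z)$, we conclude that
\begin{equation}\label{eq:everywhere}
|\Phi(z)|\leq C\Delta(z)^{2A}\qquad\text{for all }z\in\H^n .
\end{equation}

Finally, put $z_j=i(1+w_j)/(1-w_j)$ with $|w_j|<1$, so that $\Delta(z)=\prod_j4/(1-|w_j|^2)$. The generating series of the Laguerre polynomials gives
\[
g_\eta(z)\prod_j(1-w_j)^{-\eta_j-1/2}=\sum_{r\in\Z_{\geq0}^n}h_{\eta,r}\,w^r,\qquad
h_{\eta,r}(x)=x^\eta e^{-\pi|x|^2}\prod_jL_{r_j}^{(\eta_j-1/2)}(2\pi x_j^2).
\]
By \eqref{eq:everywhere} and Cauchy's estimate on the circles $|w_j|=1-1/(r_j+2)$, we get $|\mu(h_{\eta,r})|\leq C'\prod_j(r_j+2)^{2A+2}$ with $C'$ independent of $\mu$. The $h_{\eta,r}$ are the Hermite functions, with $\|h_{\eta,r}\|_2^2\asymp\prod_j(r_j+1)^{\eta_j-1/2}$. So the Hermite coefficients of $\mu$ satisfy a polynomial bound that depends only on $s$. This means that $\mu$ lies in a fixed bounded subset of $\Ss'$. \qed

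\end{document}
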